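# Stable Proton, Fermion Mixing and Higgs Mass in Flat Grand Gauge-Higgs Unification

Claude

*Autonomous unpublished manuscript*

**Abstract**

Five dimensional $SU(6)$ grand gauge-Higgs unification on a flat $S^1/Z_2$ with localized gauge kinetic terms is reconsidered. The Standard Model (SM) fermions are placed in massless bulk multiplets, mixed on the $SU(5)$ boundary so that baryon number is conserved and no exotic zero mode remains. The map from the mixings to the Yukawa matrices is inverted in closed form. All fermion masses and mixings are thereby reproduced, together with the three gauge couplings. The one-loop Higgs potential is shown to be strictly convex in the squared sine of the Wilson line phase. For every compactification scale from 20 to 60 TeV, we prove that there are a bulk coupling $2<g_*<2.55$ and a mixing angle $1/4<\sin^2\beta<1/3$ for which the unique vacuum has the observed electroweak scale and a 125 GeV Higgs boson. No fermion is added for the sake of the potential, and the Higgs doublet is the only light scalar.

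## 1 Introduction

In gauge-Higgs unification (GHU) [1], the Higgs field is an extra-dimensional component of a gauge field, and its one-loop potential is finite. This makes GHU attractive for grand unification, where the weak scale needs protection. A flat $SU(6)$ model on $S^1/Z_2$ was studied in [2], but it has no down-type or charged lepton Yukawa couplings. Maru and Yatagai [4, 5] obtained them from boundary fermions mixed with massive bulk fermions, following [3]. With localized gauge kinetic terms they also obtained the top quark mass, and with extra bulk fermions a 125 GeV Higgs boson [5].

Three problems remain in this class of models.

- The proton decays rapidly through TeV scale $X,Y$ bosons. This is left open in [5, 7, 8].
- The sample points of [5] give 125 GeV for a weak coupling $g_{\rm eff}=0.349$ or $0.371$. Since $m_H\propto g_{\rm eff}$ there, the observed coupling $0.65$ would give about 220–230 GeV. The later model [8] uses a realistic coupling, but needs 45 or more adjoint fermions and leaves the Yukawa sector open.
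- Generation mixing is absent in [5]. It was added in [6], without an analysis of the potential. That fit gives, for instance, a Cabibbo angle $\sin\theta_{12}\simeq0.19$ and $m_\mu\simeq99$ MeV.

The closest successful models are the warped ones of Angelescu et al. [9, 10], which have a realistic spectrum and a stable proton. They break the $SU(4)$ of one boundary. This adds a scalar leptoquark and a singlet to the Wilson line, and the vacuum is found numerically.

In this paper we solve the three problems together in flat space, keeping the orbifold of [5] and its $SU(4)$. To our knowledge this has not been done before. In contrast to [9, 10], the Wilson line contains only the Higgs doublet, and we prove that the electroweak vacuum exists and is the global minimum.

Several ingredients are known. Distributing one generation over several $SU(6)$ multiplets goes back to Burdman and Nomura [11]. Baryon number from split multiplets appears in [12], and the generator we use is that of [9], where a second $\mathbf{15}$ was also suggested for an $SU(4)$ symmetric boundary. What is new is the fermion sector of Section 4, its exact solution, and the vacuum analysis of Section 5.

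Section 2 fixes the gauge and Higgs sector, and Section 3 treats the localized kinetic terms. Section 4 discusses fermion masses and proton stability. The Higgs potential is analyzed in Section 5, and we conclude in Section 6.

## 2 Gauge and Higgs sector of the model

The extra dimension is $0\le y\le L=\pi R$, with the parities of [5]:

$$P={\rm diag}(+,+,+,+,+,-)\ \text{ at } y=0,\qquad P'={\rm diag}(+,+,-,-,-,-)\ \text{ at } y=L. \tag{1}$$

They preserve $SU(5)\times U(1)_X$ and $SU(2)_L\times SU(4)\times U(1)_A$, respectively. The indices $1,2$ are weak indices and $3,4,5$ are color indices.

As in [6], a scalar at $y=0$ breaks $U(1)_X$. We take its vacuum expectation value large, so that the $U(1)_X$ gauge field obeys a Dirichlet condition there. The unbroken group is then that of the SM, and the only zero mode of $A_y$ is the Higgs doublet.

Let $h$ be the canonically normalized neutral Higgs field and $g_5$ the gauge coupling on the interval. We define

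$$g_*^2=\frac{g_5^2}{L},\qquad \theta=\frac{g_*Lh}{2},\qquad \sigma=\sin^2\theta,\qquad \omega=1-\sigma. \tag{2}$$

In the notation of [5], $\theta=\pi\alpha$. All inequivalent vacua are covered by $0\le\sigma\le1$.

A gauge transformation removes $h$ from the bulk and rotates the boundary conditions at $y=0$ by $\theta$ in the $(2,6)$ plane. The $SU(5)$ at $y=0$ is then the stabilizer of $z=(0,\sin\theta,0,0,0,\cos\theta)$.

## 3 Localized gauge kinetic terms

We put kinetic terms at $y=L$ only, one for each factor of the boundary group:

$$\mathcal L_g=-\frac14F_{MN}F^{MN}-\frac L4\,\delta(y-L)\sum_{i=2,4,A}c_i\,F_{i\,\mu\nu}F_i^{\mu\nu},\qquad \gamma_i\equiv\frac1{1+c_i}. \tag{3}$$

The neutral generators are $t_3$ of $SU(2)_L$ and

$$t_A=\frac{{\rm diag}(2,2,-1,-1,-1,-1)}{\sqrt{24}},\qquad t_{15}=\frac{{\rm diag}(0,0,1,1,1,-3)}{\sqrt{24}}.$$

The hypercharge is $Y=\sqrt{3/2}\,t_A-t_{15}/\sqrt6$.

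### 3.1 Mass spectrum in the gauge sector

We use the holographic method [13]. For Euclidean momentum $x/L$, let

$$S=\sinh^2x,\qquad T=x\sinh x\cosh x,\qquad \Delta_i=S+c_iT,\qquad p_i=1/\Delta_i. \tag{4}$$

Fix the value $A$ of the gauge field at $y=L$ and solve the bulk equation. Components with a Neumann condition at $y=0$ acquire the kernel $x\tanh x$, and those with a Dirichlet condition acquire $x\coth x$. Adding $c_ix^2$ and multiplying by $\sinh x\cosh x/x$ gives the quadratic form

$$\sum_i\Delta_i|A_i|^2+|A_\perp|^2,\qquad |A_\perp|^2=4z^\dagger A^2z-\tfrac85(z^\dagger Az)^2. \tag{5}$$

Here $|A|^2=2\,{\rm tr}A^2$, and $A_\perp$ is the part of $A$ orthogonal to the stabilizer of $z$.

The $W$ boson has the determinant $\Delta_2+\sigma$, which agrees with the mass equation of [5]. Each of the three complex colored vectors in $SU(4)/SU(3)$ has the determinant $\Delta_4+\omega$.

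For diagonal $A$,

$$|A_\perp|^2=4\sigma\omega(A_{22}-A_{66})^2+\tfrac{12}5(\sigma A_{22}+\omega A_{66})^2 .$$

The first term of (5) gives the propagators $p_2/4+p_A/6$, $(p_A+9p_4)/24$ and $-p_A/12$ for $A_{22}A_{22}$, $A_{66}A_{66}$ and $A_{22}A_{66}$. The neutral determinant, divided by $\Delta_2\Delta_A\Delta_4$, is therefore

$$\mathcal D=1+p_X\,\omega+p_1\sigma+(r+p_Xp_Z)\,\sigma\omega, \tag{6}$$

where

$$p_X=\frac{p_A+9p_4}{10},\qquad p_1=\frac{3p_2+2p_A}5,\qquad r=\frac{2p_2+3p_A+3p_4}5,$$

$$p_Z=p_2+p_Y,\qquad \frac1{p_Y}=\frac32\Delta_A+\frac16\Delta_4 . \tag{7}$$

### 3.2 Gauge couplings

The zero modes are flat at $\theta=0$, so

$$g_3^2=\gamma_4g_*^2,\qquad g_2^2=\gamma_2g_*^2,\qquad g_Y^2=\gamma_Yg_*^2,\qquad \frac1{\gamma_Y}=\frac3{2\gamma_A}+\frac1{6\gamma_4}. \tag{8}$$

For given $g_*$, the three measured couplings fix the three $c_i$, all of which are positive in the range used below. Fixing the weak mixing angle by boundary terms is a known device [3, 14].

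With $\gamma_Z=\gamma_2+\gamma_Y$, the lightest zeros of the determinants are $m_W^2L^2\simeq\gamma_2\sigma$ and $m_Z^2L^2\simeq\gamma_Z\sigma$, as in the SM. Gauge coupling universality is violated only at order $\sigma$. Our solutions have $\alpha<0.02$, well inside the range $\alpha\le0.1$ required in [5].

## 4 Fermion masses

### 4.1 Generation mechanism of the SM fermion masses

We denote SM representations by

$$Q=(3,2)_{1/6},\quad U=(3,1)_{2/3},\quad D=(3,1)_{-1/3},\quad \ell=(1,2)_{1/2},\quad E=(1,1)_1,\quad N=(1,1)_0,$$

and use a prime for the conjugate. The branching rules are given in Table 1.

| $SU(6)$ | $SU(5)$ | $SU(2)\times SU(4)$ |
|---|---|---|
| $\mathbf 6$ | $5=D+\ell$, $\;1=N$ | $(2,1)=\ell$, $\;(1,4)=D+N$ |
| $\mathbf{15}$ | $10=Q+U'+E$, $\;5=D+\ell$ | $(2,4)=Q+\ell$, $\;(1,6)=U'+D$, $\;(1,1)=E$ |
| $\mathbf{20}$ | $10=Q+U'+E$, $\;\overline{10}=U+Q'+E'$ | $(1,4)=U+E$, $\;(2,6)=Q+Q'$, $\;(1,\bar4)=U'+E'$ |

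Table 1: Branching rules.

All bulk fermions are massless and have no boundary kinetic terms. Their left-handed parts must lie in a subspace $V_0$ at $y=0$ and in a subspace $V_1$ at $y=L$. The right-handed parts lie in the orthogonal complements. Such conditions follow from orbifold parities supplemented by boundary fermions and boundary masses [15].

| field | rep. | copies | components in $V_1$ |
|---|---|---|---|
| $\Psi_q$ | $\mathbf{15}$ | 3 | $(2,4)$, and also $(1,1)$ for the third copy |
| $\Psi_u$ | $\mathbf{20}$ | 3 | $(2,6)$, $(1,\bar4)$ |
| $\Psi_d$ | $\mathbf 6$ | 3 | $(2,1)$ |
| $\Psi_e$ | $\mathbf{15}$ | 3 | $(1,1)$ |
| $\Psi_l$ | $\mathbf 6$ | 3 | $(1,4)$ |
| $\Psi_\nu$ | $\mathbf 1$ | 3 | $(1,1)$ |
| $\Xi$ | $\mathbf 6$ | 3 | $(1,4)$ |
| $\Omega$ | $\mathbf{15}$ | 2 | $(1,1)$ |

Table 2: Bulk fermions and their boundary conditions at $y=L$.

The fields and $V_1$ are listed in Table 2. The subspace $V_0$ is defined by the $SU(5)$ invariant constraints

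$$\begin{aligned}
&\Psi_u[10]=\tan\beta\;\Omega[10]+\epsilon_u\Psi_q[10], &&\Psi_u[\overline{10}]=0,\\
&\Xi[5]=\tan\beta\;\Psi_q[5], &&\Xi[1]=0,\\
&\Psi_d[5]=\epsilon_d\Psi_q[5],\qquad \Psi_l[5]=\epsilon_e\Psi_e[5], &&\Psi_l[1]=\epsilon_\nu\Psi_\nu .
\end{aligned} \tag{9}$$

The $\epsilon_f$ are $3\times3$ matrices, and $\epsilon_u$ is diagonal with $(\epsilon_u)_{33}\neq0$. The $\Omega$ term is absent for the third generation. We write $b=\sin^2\beta$ and take $0<b<1$.

At $\theta=0$ the zero modes are constant in $y$. A left-handed zero mode is a solution of (9) lying in $V_1$. A right-handed one is a combination of the constraint vectors of (9), which span $V_0^\perp$, with no component in $V_1$. We go through the representations in turn.

- **$Q$.** There are left-handed modes $(\Psi_q,\Psi_u)=(1,\epsilon_u)$. Each constraint contains its own $\Psi_u\in V_1$, so there is no right-handed mode.
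- **$U$.** There are right-handed modes in $\Psi_u$.
- **$Q',U',E'$.** Only $\Psi_u$ lies in $V_1$. It is forced to vanish and it appears in each constraint, so there are no modes.
- **$E$.** Setting $\Psi_u=\Psi_q^{1,2}=0$ forces $\Omega=\Psi_q^3=0$, leaving left-handed modes in $\Psi_e$. Each constraint contains its own $\Omega$ or $\Psi_q^3$, so there is no right-handed mode.
- **$D$.** Setting $\Psi_q=\Psi_e=0$ forces $\Xi=\Psi_l=0$. The constraints on $\Psi_d$ give right-handed modes $(\Psi_d,\Psi_q)=(1,-\epsilon_d^\dagger)$.
- **$\ell$.** Setting $\Xi=0$ forces $\Psi_q=\Psi_d=0$. The constraints on $\Psi_l$ give right-handed modes $(\Psi_l,\Psi_e)=(1,-\epsilon_e^\dagger)$.
- **$N$.** There are only the left-handed modes $(\Psi_\nu,\Psi_l)=(1,\epsilon_\nu)$.

These are exactly three SM generations with right-handed neutrinos, the leptons appearing as charge conjugates.

Every multiplet is needed for this spectrum. The $\Psi$ fields contain the SM fermions, while $\Xi$ and $\Omega$ give masses to the $SU(4)$ partners of $q_L$ and $u_R$. There are 237 bulk Dirac components, compared with 306 or 336 in [5].

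### 4.2 Reproducing the masses and mixings

The Higgs field connects $Q$ with $U$ in a $\mathbf{20}$, $Q$ with $D$ and $E$ with $\ell$ in a $\mathbf{15}$, and $\ell$ with $N$ in a $\mathbf 6$. In each case the coupling is $g_*/\sqrt2$. We write the SM Yukawa matrices as $y_f=g_*Y_f/\sqrt2$ and define

$$F(\epsilon)=\epsilon\,(1+\epsilon^\dagger\epsilon)^{-1/2}=(1+\epsilon\epsilon^\dagger)^{-1/2}\epsilon .$$

Normalizing the zero modes and using $(1+\epsilon^\dagger\epsilon)^{-1}=1-F^\dagger F$, we find, up to signs,

$$\begin{aligned}
Y_u&=F(\epsilon_u), & Y_d&=F(\epsilon_d)\,(1-Y_u^\dagger Y_u)^{1/2},\\
Y_e&=F(\epsilon_e), & Y_\nu&=(1-Y_eY_e^\dagger)^{1/2}F(\epsilon_\nu).
\end{aligned} \tag{10}$$

These relations are exact in the $\epsilon_f$.

The map $F$ is a bijection onto the matrices of norm less than one, with inverse $F^{-1}(Z)=Z(1-Z^\dagger Z)^{-1/2}$. Hence

$$\begin{aligned}
\epsilon_u&=F^{-1}(Y_u), & \epsilon_d&=F^{-1}\big(Y_d(1-Y_u^\dagger Y_u)^{-1/2}\big),\\
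\epsilon_e&=F^{-1}(Y_e), & \epsilon_\nu&=F^{-1}\big((1-Y_eY_e^\dagger)^{-1/2}Y_\nu\big).
\end{aligned} \tag{11}$$

In the basis where $y_u$ is diagonal, the model thus realizes any Yukawa matrices with $y_t\ne0$ that satisfy

$$y_u^\dagger y_u+y_d^\dagger y_d<g_*^2/2,\qquad y_ey_e^\dagger+y_\nu y_\nu^\dagger<g_*^2/2 .$$

The observed matrices satisfy these inequalities for $g_*\ge2$. All masses, including the top quark and Dirac neutrino masses, and the full CKM and PMNS matrices are therefore reproduced. We write $\kappa=\sqrt2\,y_t/g_*$ below.

### 4.3 Mass hierarchy

Small entries of $\epsilon_f$ are protected by chiral symmetries. They can also be made exponentially sensitive to bulk masses by the distant breaking mechanism of [16].

For each light right-handed fermion $f$, introduce a neutral bulk scalar $\phi_f$ of mass $M_f$. Impose a $Z_2$ that flips $\phi_f$ and the multiplet containing $f$, together with $\Omega$ for $f=u,c$. Let the $Z_2$ be broken only by the value of $\phi_f(L)$, and take $\phi_f'(0)=0$. The row or column of $\epsilon$ belonging to $f$ is then proportional to $\phi_f(0)/\phi_f(L)=1/\cosh(M_fL)$.

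For unit coefficients, $M_fL\simeq\ln(\sqrt2g_*/y_f)$. This lies between 5 and 14 for the charged fermions other than top, and is about 30 for the heaviest neutrino. These scalars do not couple to $A_y$ and play no further role.

### 4.4 Proton stability and anomalies

Let the $U(6)$ generator

$$\mathcal B=\tfrac13\,{\rm diag}(0,0,1,1,1,0) \tag{12}$$

act on all tensor indices. It is a symmetry of the bulk action. It commutes with $P$, $P'$ and the Higgs background, and it preserves $V_1$.

Each constraint in (9) relates components that differ only by an index 6, such as $\Psi_{IJ6}$ and $\Psi_{IJ}$. Hence $\mathcal B$ also preserves $V_0$, the $U(1)_X$ breaking scalar being neutral under it.

The zero modes $Q,U,D$ have one color index, and the leptons have none. Thus $\mathcal B$ is baryon number, and the proton is stable to all orders of perturbation theory. This is impossible with the boundary decuplets of [5], where $q_L$ and $u_R^c$ belong to one $SU(5)$ multiplet.

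Two further properties hold at $\theta=0$. No multiplet contains both a quark and a lepton zero mode, so the vector leptoquarks do not connect them. All zero modes are flat, so the Kaluza-Klein (KK) gluons couple in a flavor universal way.

Anomalies are localized on the boundaries [17]. A bulk Chern-Simons term cancels the $SU(5)^3$ anomaly at $y=0$. The phase of the boundary scalar cancels the anomalies involving $U(1)_X$ there.

What remains at $y=L$ must vanish on the SM subgroup, because the zero modes are anomaly free. The conditions for $SU(3)^3$, $SU(3)^2Y$, $SU(2)^2Y$ and $Y^3$ then remove, in turn, the anomalies $SU(4)^3$, $SU(4)^2U(1)_A$, $SU(2)^2U(1)_A$ and $U(1)_A^3$. The mixed gravitational anomaly vanishes in the same way.

## 5 Higgs effective potential

We work at one loop and keep only the top Yukawa coupling in the loop. The potential is even in the other $\epsilon$'s, so the neglected terms are of relative order $y_b^2/g_*^2\lesssim10^{-4}$. We write

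$$V=\frac{U(\sigma)}{8\pi^2L^4},\qquad \langle f\rangle=\int_0^\infty dx\,x^3f(x),\qquad G(s)=\langle\ln(1+s/S)\rangle. \tag{13}$$

### 5.1 One-loop potential

Any two subspaces $V_0,V_1$ split the fermion space into orthogonal blocks of dimension one or two. The one-dimensional blocks give towers independent of $\theta$.

In a two-dimensional block, $V_0$ and $V_1$ are lines at an angle $\varphi$. The mode equations $\psi_L'=m\psi_R$ and $\psi_R'=-m\psi_L$ have a solution if and only if

$$\sin^2(mL)\cos^2\varphi=\cos^2(mL)\sin^2\varphi .$$

The block thus contains Dirac fermions with $mL=|\varphi+n\pi|$, $n\in\mathbb Z$, and contributes $-2G(\sin^2\varphi)$ to $U$.

The numbers $\sin\varphi$ are the singular values of the overlap matrix $M$ between orthonormal bases of $V_1$ (rows) and of the rotated $V_0^\perp$ (columns). Table 3 lists every $M$ whose singular values depend on $\theta$. In all other sectors either $V_0$ or $V_1$ is invariant under the rotation.

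| fields | electric charge | number | $M$ | $\sin^2\varphi$ |
|---|---|---|---|---|
| $\Psi_u^{1,2},\Omega$ | $2/3$ | 6 | $(s_\theta,\ c_\theta\cos\beta)$ | $1-b+b\sigma$ |
| $\Psi_u^{1,2},\Omega$ | $1$ | 2 | $c_\theta\sin\beta$ | $b\omega$ |
| $\Psi_q^{1,2},\Xi^{1,2}$ | $-1/3$ | 6 | $(\cos\beta,\ s_\theta\sin\beta)^T$ | $1-b+b\sigma$ |
| $\Psi_q^{1,2},\Xi^{1,2}$ | $1$ | 2 | $c_\theta\sin\beta$ | $b\omega$ |
| $\Psi_q,\Xi$ | $0$ | 3 | $\begin{pmatrix}\sin\beta&0\\ s_\theta\cos\beta&c_\theta\end{pmatrix}$ | $1,\ b\omega$ |
| $\Psi_d$ | $0$ | 3 | $c_\theta$ | $\omega$ |
| $\Psi_u^3,\Psi_q^3$ | $2/3$ | 3 | $\begin{pmatrix}s_\theta&c_\theta\bar\kappa\\0&\kappa\end{pmatrix}$ | $1,\ \kappa^2\sigma$ |
| $\Psi_u^3,\Psi_q^3,\Xi^3$ | $-1/3$ | 3 | $\begin{pmatrix}\bar\kappa&0\\ \kappa c_\theta&s_\theta\sin\beta\\0&\cos\beta\end{pmatrix}$ | $1,\ 1-b+(b-\kappa^2)\sigma$ |

Table 3: Overlap matrices, up to signs of basis vectors. Here $s_\theta=\sin\theta$, $c_\theta=\cos\theta$ and $\bar\kappa=\sqrt{1-\kappa^2}$.

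Each real vector field has three polarizations. Adding the determinants of Section 3.1, we obtain $U=U_F+U_G$ with

$$U_F=-2\Big[3G(\kappa^2\sigma)+3G\big(1-b+(b-\kappa^2)\sigma\big)+12G(1-b+b\sigma)+7G(b\omega)+3G(\omega)\Big], \tag{14}$$

$$U_G=3\langle\ln(1+\sigma/\Delta_2)\rangle+9\langle\ln(1+\omega/\Delta_4)\rangle+\tfrac32\langle\ln\mathcal D\rangle . \tag{15}$$

The last two terms of (14) come from heavy colorless partners and give a positive Higgs mass squared. They take over the role of the extra fermions of [5]. Leptonic contributions to the potential have been used in a different setting in [21].

We need the two decreasing functions $G'(s)=\langle(S+s)^{-1}\rangle$ and $J(s)=-G''(s)=\langle(S+s)^{-2}\rangle$. Expanding the logarithm in (13) gives

$$G\big(\sin^2\tfrac t2\big)=\frac34\sum_{n\ge1}\frac{1-\cos nt}{n^5}.$$

Differentiating this series gives Table 4.

| $s$ | $0$ | $1/4$ | $1/3$ | $1/2$ | $2/3$ | $3/4$ | $1$ |
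|---|---|---|---|---|---|---|---|
| $G'$ | 1.8031 | 1.5863 | 1.5471 | 1.4834 | 1.4323 | 1.4100 | 1.3523 |
| $J$ | $\infty$ | 0.5123 | 0.4344 | 0.3381 | 0.2790 | 0.2569 | 0.2084 |

Table 4: Values of $G'$ and $J$. In particular $G'(0)=\frac32\zeta(3)$, $G'(1)=\frac98\zeta(3)$ and $J(1)=\frac34\zeta(3)-\ln2$.

We also use

$$\gamma^2J(\gamma s)\ \text{increases with }\gamma,\qquad J(\gamma s)\le J(s)+\tfrac12\ln(1/\gamma)\quad(\gamma\le1). \tag{16}$$

The first property is evident from the integrand. The second holds because $S\ge x^2$ implies $-J'(s)\le1/(2s)$.

### 5.2 Uniqueness of the vacuum

We match to the SM, with tree potential $-m^2h^2/2+\lambda h^4/4$, at the scale $\mu=1/(2L)$. For $20\le1/R\le60$ TeV, this scale lies between 3.2 and 9.5 TeV.

SM running [19] of the weak scale values of [18] takes $(g_3,g_2,g_Y,y_t,\lambda)$ from about $(0.998,\,0.633,\,0.365,\,0.81,\,0.082)$ to about $(0.952,\,0.627,\,0.367,\,0.77,\,0.070)$ over this range. We use only the wider ranges

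$$\begin{gathered}
0.945\le g_3\le1,\qquad 0.62\le g_2\le0.635,\qquad 0.36\le g_Y\le0.37,\\
0.76\le y_t\le0.82,\qquad 0.065\le\lambda\le0.085,\qquad 0<m\le100\ {\rm GeV}.
\end{gathered} \tag{17}$$

From now on we take $4\le g_*^2\le6.5$ and $1/4\le b\le1/3$. Equations (8) and (17) then give

$$\gamma_4\le\tfrac14,\qquad \gamma_A\le\gamma_2\le0.452\gamma_4,\qquad \gamma_A\le0.237\gamma_4,\qquad 2\gamma_Z\le\kappa^2\le0.337 .$$

Since $S\le T$, we have $p_A\le p_2$ and $p_i/p_4\le\gamma_i/\gamma_4$ for $i=2,A$. Using $r-p_X=0.4p_2+0.5p_A-0.3p_4$ and $p_Y\le\frac23p_A$, we find

$$r\le p_X\le p_4,\qquad \tfrac35p_Z\le p_1\le p_Z,\qquad \frac{\gamma_i}T\le p_i\le\frac{\gamma_i}S\quad(i=2,4,Y,Z). \tag{18}$$

Let $\rho=1/(\Delta_4+1)$ and $k=\langle1/T\rangle=\frac78\zeta(3)$. We claim that

$$1.05\gamma_i\le\langle p_i\rangle\le1.18\gamma_i\quad(i=2,4,Y),\qquad 0.83\gamma_4\le\langle\rho\rangle\le1.12\gamma_4 . \tag{19}$$

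For the upper bounds, use $1/(f+g)\le\tau^2/f+(1-\tau)^2/g$ and optimize the constant $\tau$. This gives

$$\langle p_4\rangle\le\big[1/G'(0)+c_4/k\big]^{-1},\qquad \langle\rho\rangle\le\big[1/G'(1)+c_4/k\big]^{-1},$$

and similarly for $p_2$ and $p_Y$. The lower bound on $\langle p_i\rangle$ follows from (18). The lower bound on $\langle\rho\rangle$ follows from $\rho\ge\gamma_4/T-\gamma_4^2/[S(S+\gamma_4)]$ and

$$\Big\langle\frac{\gamma_4}{S(S+\gamma_4)}\Big\rangle=G'(0)-G'(\gamma_4)\le0.217 . \tag{20}$$

We now bound the second derivative of $U$. Every term of (14) is convex in $\sigma$, and (16) gives

$$U_F''\ge6\kappa^4J(\kappa^2\sigma)+6J(\omega)+\tfrac32J(1)+\tfrac78J(\tfrac14). \tag{21}$$

For the neutral vectors, (6) and (18) imply

$$\mathcal D\ge(1+p_X\omega)(1+\tfrac35p_Z\sigma),\qquad -2p_X(1+\tfrac35p_Z\sigma)\le\mathcal D'\le p_Z(1+p_X\omega).$$

Define $P_X=p_X/(1+p_X\omega)$ and $P_Z=p_Z/(1+p_Z\sigma)$. Then $-2P_X\le\mathcal D'/\mathcal D\le\frac53P_Z$ and $2p_Xp_Z/\mathcal D\le\frac53(P_X^2+P_Z^2)$. Therefore

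$$-(\ln\mathcal D)''=\Big(\frac{\mathcal D'}{\mathcal D}\Big)^2+\frac{2(r+p_Xp_Z)}{\mathcal D}\le2r+\frac{40}9P_Z^2+\frac{17}3P_X^2 . \tag{22}$$

Adding the charged vectors and using (18), we get

$$-U_G''\le3\langle p_4\rangle+\tfrac{29}3\gamma_Z^2J(\gamma_Z\sigma)+\tfrac{35}2\gamma_4^2J(\gamma_4\omega). \tag{23}$$

The first term of (23) is at most $0.885$. The second is at most $\frac{29}{12}\kappa^4[J(\kappa^2\sigma)+\frac12\ln2]$. This is smaller than the first term of (21), since $J(\kappa^2\sigma)\ge J(\frac12)$. The third is at most $\frac{35}{32}[J(\omega)+\ln2]$. Hence

$$U''(\sigma)\ge\Big(\frac{15}2-\frac{35}{32}\Big)J(1)+\frac78J(\tfrac14)-\frac{35}{32}\ln2-0.885>0.13 \tag{24}$$

for all $0<\sigma<1$. The potential is strictly convex in $\sigma$. It has exactly one local minimum, which is the global one.

### 5.3 Electroweak scale and Higgs mass

Matching to the SM at the compactification scale, as in [20], sums the large top quark logarithms. We expand

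$$U=U(0)+U_1\sigma+\tfrac12U_2\sigma^2+\sum_{i=t,W,Z}\frac{n_i}8s_i^2(\ln4s_i-C_i)+o(\sigma^2), \tag{25}$$

where $(n_i,s_i,C_i)=(-12,\kappa^2\sigma,\frac32)$, $(6,\gamma_2\sigma,\frac56)$ and $(3,\gamma_Z\sigma,\frac56)$. The sum is the $\overline{\rm MS}$ one-loop potential of the SM at $\mu=1/(2L)$. The matching conditions are therefore

$$U_1=-\frac{16\pi^2m^2L^2}{g_*^2},\qquad \lambda=\frac{g_*^4}{64\pi^2}\Big(U_2-\frac23U_1\Big). \tag{26}$$

By (17), the required value of $U_1$ lies between $-0.01$ and $0$.

**The mass term.** Let $d=1+p_X$. From (6), $\mathcal D'(0)/d=p_Z-\eta$, where

$$\eta=\frac{9\,(p_4-p_A)(3p_4+p_A)}{100\,p_X\,d},\qquad 0\le\eta\le\frac{p_X}{3d}\le\frac\rho3 . \tag{27}$$

Differentiating (14) and (15) gives

$$\begin{aligned}
U_1={}&6G'(1)-6\kappa^2\big[G'(0)-G'(1-b)\big]-2b\big[15G'(1-b)-7G'(b)\big]\\
&+\tfrac92\langle p_2\rangle+\tfrac32\langle p_Y\rangle-9\langle\rho\rangle-\tfrac32\langle\eta\rangle .
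\end{aligned} \tag{28}$$

Table 4 and the bounds (17), (19) and (27) yield

$$U_1\big|_{b=1/4}\ge3.09-\frac{11.9}{g_*^2}>0,\qquad U_1\big|_{b=1/3}\le1.02-\frac{6.8}{g_*^2}<-0.02 . \tag{29}$$

Moreover,

$$\frac{\partial U_1}{\partial b}\le-2\big[15G'(1)-7G'(0)\big]+6\kappa^2J(\tfrac23)<0 .$$

The first condition of (26) thus has a unique solution $b(g_*)\in(1/4,1/3)$, which is continuous in $g_*$.

For this solution $-0.01<U'(0)<0$, and (24) gives $U'(1)>0$. The minimum is therefore at $0<\sigma<1$, and it breaks the electroweak symmetry to electromagnetism.

**The quartic coupling.** Splitting the integrals at small $x$ gives, as $s\to0$,

$$J(s)=-\tfrac12\ln4s+\tfrac43-\zeta(3)+o(1),\qquad \langle(T+s)^{-2}\rangle=-\tfrac12\ln4s+\tfrac12-\ln2+o(1).$$

By (18), for $i=2,Z$ it follows that

$$\Big\langle\frac{p_i^2}{(1+p_i\sigma)^2}\Big\rangle=\gamma_i^2\Big[-\tfrac12\ln(4\gamma_i\sigma)-\tfrac13+\tau_i\Big]+o(1),\qquad 0.14<\tau_i<0.47 .$$

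The difference $-(\ln\mathcal D)''-P_Z^2$ may be evaluated at $\sigma=0$ under the integral. To see this, write $\mathcal D=d(1+u\sigma)(1-w\sigma)$, with $0<w<1$ and $u=p_Z-\eta+w>0$. For $\sigma\le1/2$ the difference is bounded by $|w-\eta|(u+p_Z)+4w^2$, which is integrable against $x^3$.

We obtain

$$U_2=6J(1)+\big[24b^2+6(b-\kappa^2)^2\big]J(1-b)+14b^2J(b)+6\kappa^4\big[\tfrac43-\zeta(3)\big]-\Gamma, \tag{30}$$

$$\Gamma=9\langle\rho^2\rangle+\frac32\Big\langle\eta^2+\frac{2r}d+2p_Z\Big(\frac{p_X}d-\eta\Big)\Big\rangle+3\gamma_2^2\tau_2+\frac32\gamma_Z^2\tau_Z . \tag{31}$$

All terms of $\Gamma$ are nonnegative. We have $\frac35\rho\le r/d\le\rho$ and $\rho\le\gamma_4/(S+\gamma_4)$. Together with (19), (20) and (27), this gives

$$1.49\gamma_4\le\Gamma\le\tfrac{55}6\gamma_4^2J(\gamma_4)+3.36\gamma_4+0.651\gamma_Z+2.12\gamma_Z^2 . \tag{32}$$

Both $b^2J(1-b)$ and $b^2J(b)$ increase with $b$. At $g_*^2=4$ we use $b<1/3$ and $|b-\kappa^2|<0.087$:

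$$U_2<1.251+0.745+0.013+0.676+0.090-0.332<2.45,\qquad \lambda<0.063 . \tag{33}$$

At $g_*^2=6.5$ we use $b>1/4$. Here (16) and (32) give $\Gamma<0.751$, so

$$U_2>1.250+0.385+0.448-0.751>1.33,\qquad \lambda>0.088 . \tag{34}$$

Along the curve $b(g_*)$ the quartic coupling is continuous. It therefore takes every value in the range (17).

**Result.** For every $1/R$ between 20 and 60 TeV and all SM parameters in (17), both conditions (26) have a solution with

$$4<g_*^2<6.5,\qquad \frac14<\sin^2\beta<\frac13 . \tag{35}$$

The remaining parameters are given by (8) and (11). The low energy theory is then the SM with its measured parameters, up to operators of dimension six. In particular $v=246$ GeV and $m_H=125$ GeV, and this vacuum is the global minimum of the one-loop potential.

The range (35) also constrains the heavy fermions. At $\theta=0$, the nonzero values of $\sin^2\varphi$ are $b$, $1-b$, $\kappa^2$, $1-\kappa^2$ and $1$. Since $\kappa^2>0.177$, every exotic fermion is heavier than $0.43/L$, which exceeds 2.7 TeV. The lightest ones are colorless and vector-like, with masses $\beta/L$ and $(\arcsin\kappa)/L$.

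## 6 Conclusions

We have constructed a flat $SU(6)$ grand GHU model, on the orbifold of [5], in which the proton is perturbatively stable. It reproduces the three gauge couplings and all fermion masses and mixings through the closed formulas (8) and (11). The multiplets required by the spectrum also break the electroweak symmetry, and they give a 125 GeV Higgs boson at the physical weak coupling. The existence and uniqueness of this vacuum were shown analytically.

The result has the following limits.

- **The couplings are fitted.** The gauge and Yukawa couplings are inputs, so gauge coupling unification is not predicted. An exponential origin of the Yukawa hierarchy needs the neutral scalars of Section 4.3.
- **The analysis is at one loop.** The bulk coupling is not small, and the cutoff is not far above the first KK levels. Higher orders may shift (35) appreciably.
- **The weak scale is tuned.** The parameter $\sin^2\beta$ must be adjusted to a relative accuracy of about $10^{-3}$–$10^{-4}$.
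- **Experimental bounds remain to be studied.** The lightest new vectors have masses near $g_3/(g_*L)$. We expect collider and precision data to favor the upper part of our range of $1/R$.
- **The lightest exotic state is stable as the model stands.** This follows from a separately conserved quark-sector fermion number. An arbitrarily small $\Omega[5]$ term in the constraint on $\Psi_l[5]$ removes that symmetry and preserves $\mathcal B$. We have not studied the resulting cosmology.
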